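\documentclass[12pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}

\swapnumbers
\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}
\newtheorem{facts}[theorem]{Standard facts}
\newtheorem*{question}{Question}
\newtheorem*{conventions}{Conventions}

\newcommand{\Aut}{\operatorname{Aut}}
\newcommand{\Der}{\operatorname{Der}}
\newcommand{\Spec}{\operatorname{Spec}}
\newcommand{\Frac}{\operatorname{Frac}}
\newcommand{\ev}{\operatorname{ev}}
\newcommand{\Nat}{\mathbb{N}}
\newcommand{\Rat}{\mathbb{Q}}
\newcommand{\aff}{\mathbb{A}}
\newcommand{\cD}{\mathcal{D}}
\newcommand{\cK}{\mathcal{K}}
\newcommand{\cO}{\mathcal{O}}
\newcommand{\cP}{\mathcal{P}}
\newcommand{\cM}{\mathcal{M}}
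\newcommand{\ngoth}{\mathfrak{n}}
\newcommand{\hull}[2]{\langle #1\mid #2\rangle}
\renewcommand{\epsilon}{\varepsilon}
\renewcommand{\phi}{\varphi}

\begin{document}

\title{Locally finite derivations of bounded degree}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We bound the degree of a locally finite flow on an affine variety in terms of the degree of its vector field. The bound holds in characteristic zero, for several vector fields at once, and uniformly in families of varieties. A special case reads as follows: {\it for all $n,d$ there exists $N$ such that a derivation $D$ of $k[X_1,\dots,X_n]$ of degree at most $d$ is locally nilpotent if and only if $D^N(X_i)=0$ for all $i$.} On every affine variety, the locally finite vector fields, the locally nilpotent vector fields and the unipotent automorphisms are shown to form closed sets.
\end{abstract}
\maketitle

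\section{Introduction}

We begin by fixing some terminology.

\begin{definition}
Let $B=k[x_1,\dots,x_n]$ be an affine algebra over a field $k$, and let $\Delta$ be a set of $k$-derivations, or a set of $k$-algebra endomorphisms, of $B$. We write $\hull{\Delta}{x}$ for the smallest $k$-subspace of $B$ which contains $x_1,\dots,x_n$ and is stable under every element of $\Delta$. The set $\Delta$ is \textit{locally finite} if $\dim\hull{\Delta}{x}<\infty$; equivalently, $B$ is a union of finite-dimensional $\Delta$-stable subspaces. A linear map $B\to B$ is \textit{locally nilpotent} if each element of $B$ is killed by one of its powers. An automorphism $\phi$ is \textit{unipotent} if $\phi-1$ is locally nilpotent.

The \textit{degree} of $f\in B$ is the least degree of a polynomial in the $x_i$ representing $f$. The degree of a derivation or endomorphism $\delta$ is $\max_i\deg\delta(x_i)$.
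\end{definition}

Locally finite derivations are the vector fields with polynomial flow, and locally nilpotent derivations are the generators of $G_a$-actions. Neither definition says how many iterations are needed before the property becomes visible.

\begin{question}\it
Let $D$ be a locally finite, or locally nilpotent, derivation of $B$. Is $\dim\hull{D}{x}$ bounded in terms of $B$ and the degree of $D$?
\end{question}

For the polynomial ring in two variables, finite tests for both properties were given by van den Essen (\cite{vdE92}, \cite[\S1.3]{vdE}). In that dimension the derivations are classified, by Rentschler \cite{Ren} and Bass and Meisters \cite{BM}. Finding such a nilpotency criterion in more variables is one of the open problems of \cite[Chapter~11]{Fre}; see \cite[\S5]{BEE} for the situation in dimension three. Furter and Kraft \cite{FK} studied the geometric side of the problem. They showed that the unipotent automorphisms of $\aff^n$ form a weakly closed subset of $\Aut(\aff^n)$, and a closed subset when $n=2$.

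For several derivations, Popov \cite[Problem~3.1]{Pop} asked when two $G_a$-subgroups of $\Aut(\aff^n)$ generate a finite-dimensional group. Qualitative criteria for this, and for local finiteness of a set of derivations, can be found in \cite{KZ} and \cite{CDR}.

The condition ``$D^j(f)=0$ for some $j$'' defines an increasing union of closed sets of derivations, and such a union need not stabilize.

\begin{example}\label{ex}
Let $m\in\Nat$. The derivation $D=X^2\partial_X-mXY\partial_Y$ of $k[X,Y]$ has degree $2$ and satisfies $D^{m+1}(Y)=0\ne D^m(Y)$. Likewise, the derivations $\partial_X$, $\partial_Y$ and $X^2\partial_X+mXY\partial_Y$ have degree at most $2$ and generate a Lie algebra of dimension $m+4$.
\end{example}

Nevertheless the Question has an affirmative answer for all reduced $B$. The following is part of Theorem~\ref{fixed}.

\begin{quote}\it
Let $B$ be a reduced affine algebra over a field of characteristic zero and let $d\in\Nat$. There exists $N$ such that $\dim\hull{\Delta}{x}\le N$ for every locally finite set $\Delta$ of derivations of degree at most $d$.
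\end{quote}

Our main result, Theorem~\ref{main}, lets $B$ vary in a family and also covers automorphisms which belong to a connected algebraic group. Section~4 deduces the nilpotency criterion, the closedness statements, and a bound for algebraic groups generated by $G_a$-subgroups. We obtain no explicit value for $N$, and we do not treat automorphisms which lie in no connected algebraic group.

The proof views the orbit of a point near infinity as a Laurent series solution of a differential or difference equation. Section~2 shows that, for parameters outside one proper closed set, all such solutions can be deformed with the parameters without increasing their pole orders. In Section~3 this is used to transfer local finiteness from a single fibre to the generic fibre. The method of Section~2 adapts Kaplansky's approximation argument \cite{Kap}, in the form developed for valued differential and difference fields by Scanlon \cite{Sca} (see also \cite[Chapters~6--8]{ADH}). Here it is used to construct homomorphisms into a ring of deformations, rather than embeddings into a valued field.

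\begin{conventions}
Rings are commutative and contain $\Rat$; in particular all fields have characteristic zero. The group of units of $A$ is $A^*$. If $\lambda$ is a ring homomorphism and $Q$ is a polynomial, $Q^\lambda$ is obtained by applying $\lambda$ to the coefficients of $Q$.
\end{conventions}

\section{Lifting of Laurent series solutions}

Two cases are treated simultaneously. A \textit{$\theta$-ring} is a ring $A$ with a map $\theta:A\to A$ which is a derivation in case (D), and a ring endomorphism in case (E). An element $c$ is a \textit{constant} if $\theta(cf)=c\,\theta(f)$ for all $f\in A$.

The ring $A\{Y\}=A[Y_0,Y_1,\dots]$ is a $\theta$-ring with $\theta Y_i=Y_{i+1}$. For $Q\in A\{Y\}$ and $y\in A$ we write $Q(y)=Q(y,\theta y,\theta^2y,\dots)$, so that $(\theta Q)(y)=\theta(Q(y))$. If $c$ is a constant, $Q(y+cY)$ denotes the result of the substitution $Y_i\mapsto\theta^iy+cY_i$.

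A $\theta$-field $\Omega$ is \textit{linearly surjective} if $\sum_{i=0}^q a_i\theta^i:\Omega\to\Omega$ is surjective whenever $a_0,\dots,a_q\in\Omega$ are not all zero. We let $\theta$ act coefficientwise on $\Omega[[\epsilon,\pi]]$, on $\Omega[[\epsilon,\pi]][1/\epsilon]$, and on the quotient $\Omega((\epsilon))$ of the latter ring by $\pi$.

A \textit{system in $n$ unknowns} over a ring $R$ is a finite set $\Sigma$ of polynomials over $R$ in variables $Y_{i,j}$, where $1\le i\le n$ and $j\in\Nat$. Given a $\theta$-ring $A$ and a homomorphism from $R$ to the constants of $A$, a \textit{solution} of $\Sigma$ is a tuple $y\in A^n$ such that these polynomials vanish at $Y_{i,j}=\theta^jy_i$.

\begin{theorem}\label{lift}
Let $\Sigma$ be a system in $n$ unknowns over an affine $\Rat$-domain $R$. There exists $g\in R\setminus\{0\}$ with the following property.

Let $\Omega$ be a linearly surjective $\theta$-field, and let $\rho$ be a homomorphism from $R$ to the constants of $\Omega[[\epsilon,\pi]]$ such that $\rho(g)$ is a unit. Let $e_1,\dots,e_n\in\Nat$. Then every solution $y$ of $\Sigma$ in $\Omega((\epsilon))$ with $y_i\in\epsilon^{-e_i}\Omega[[\epsilon]]$ is the reduction modulo $\pi$ of a solution $\tilde y$ with $\tilde y_i\in\epsilon^{-e_i}\Omega[[\epsilon,\pi]]$.
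\end{theorem}

The point is that $g$ does not depend on the $e_i$. This uniformity will come from compactness, so we first isolate the first-order properties of $\Omega[[\epsilon,\pi]]$ that are needed.

\begin{facts}\label{facts}
For (a) and (b) see \cite{CK}.
\begin{enumerate}
\item[(a)] A set of first-order sentences has a model if each of its finite subsets has one.
\item[(b)] An infinite structure $\Lambda$ in a countable language has an elementary extension $\Lambda^\dagger$ which is $|\Lambda|^+$-saturated. Thus a family of at most $|\Lambda|$ definable subsets of $\Lambda^\dagger$ has nonempty intersection if all its finite subfamilies do.
\item[(c)] A field with a derivation, or with an automorphism, embeds in a linearly surjective $\theta$-field.
\end{enumerate}
To see (c), consider an equation $\sum_{i=0}^qa_i\theta^iz=b$ with $a_q\ne0$. In the case of an automorphism we may assume that $a_0\neq0$, after replacing the unknown by some $\theta^pz$. If $q>0$, adjoin indeterminates $z_0,\dots,z_{q-1}$, put $\theta z_i=z_{i+1}$ for $i<q-1$, and define $\theta z_{q-1}$ by the equation. This extends $\theta$ to a derivation, respectively an automorphism. Now iterate and take unions.
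\end{facts}

\begin{definition}
A \textit{frame} is a $\theta$-ring $\Lambda$, together with a constant $\pi$ and a set $M$ of constants, such that:
\begin{enumerate}
\item[(F1)] $\Lambda$ is a local domain, with maximal ideal $\ngoth$ say, and $\pi\Lambda$ is a prime ideal;
\item[(F2)] $M$ is a multiplicative monoid disjoint from $\pi\Lambda$, $M\setminus\{1\}\subseteq\ngoth$, and any $m,m'\in M$ satisfy $m\in m'M$ or $m'\in mM$;
\item[(F3)] each element of $\Lambda\setminus\pi\Lambda$ lies in $m\Lambda^*+\pi\Lambda$ for some $m\in M$;
\item[(F4)] each $P\in\Lambda\{Y\}$ whose image in $(\Lambda/\ngoth)[Y_0,Y_1,\dots]$ has total degree $1$ has a zero in $\Lambda$.
\end{enumerate}
Frames are the models of a first-order theory in the language of rings with additional symbols for $\theta$, $\pi$ and $M$.
\end{definition}

\begin{lemma}\label{standard}
If $\Omega$ is linearly surjective, then $\Lambda=\Omega[[\epsilon,\pi]]$ is a frame with $M=\{\epsilon^j\mid j\in\Nat\}$.
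\end{lemma}

\begin{proof}
Conditions (F1)--(F3) are clear. For (F4), write $P=b+\sum a_iY_i+P_1$, where $b,a_i\in\Omega$, some $a_i$ is nonzero, and $P_1$ has coefficients in $\ngoth$. For $z\in\Lambda$ and $h\in\ngoth^j$ we have
$$P(z+h)\equiv P(z)+\textstyle\sum a_i\theta^ih\pmod{\ngoth^{j+1}}.$$
If $P(z)\in\ngoth^j$, then linear surjectivity, applied to each monomial of degree $j$, gives $h\in\ngoth^j$ with $P(z+h)\in\ngoth^{j+1}$. Starting from $j=0$ and $z=0$, we obtain a sequence converging to a zero of $P$.
\end{proof}

For a frame $\Lambda$, define the $\theta$-rings
$$\cO=\Lambda/\pi\Lambda,\qquad \cD=M^{-1}\Lambda,\qquad \cK=\cD/\pi\cD=M^{-1}\cO .$$
We call $\cD\to\cK$ \textit{reduction}. By (F2), $G=M\cup M^{-1}$ is a subgroup of $\cD^*$, totally ordered by the rule that $m\le m'$ if $m/m'\in M$. Reduction is injective on $G$, and we identify $G$ with its image. By (F3), $\cK$ is a field and each $f\in\cK^*$ lies in $|f|\,\cO^*$ for a unique $|f|\in G$. With $|0|=0$, this is a multiplicatively written valuation whose valuation ring is $\cO$. Nonzero integers have value $1$. Since $G$ consists of constants, $|\theta f|\le|f|$.

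\begin{lemma}\label{hensel}
Let $\Lambda$ be a frame, let $A$ be $\Lambda$ or $\cO$, and let $c\in A$ be a constant which is not a unit. Suppose that $P\in A\{Y\}$ and $z\in A$ satisfy $P(z)\in cA$, and that $(\partial P/\partial Y_i)(z)\in A^*$ for some $i$. Then $P$ has a zero in $z+cA$.
\end{lemma}

\begin{proof}
By Taylor's formula, $P(z+cY)=cP_1$ for some $P_1\in A\{Y\}$ which has total degree $1$ modulo the maximal ideal. Apply (F4) to $P_1$, or to a preimage of $P_1$ in $\Lambda\{Y\}$.
\end{proof}

Fix a frame $\Lambda$ and an extension $\Lambda^\dagger$ as in \ref{facts}(b). Then $\Lambda^\dagger$ is a frame, with associated rings $\cO^\dagger\supseteq\cO$, $\cD^\dagger\supseteq\cD$ and $\cK^\dagger\supseteq\cK$.

\begin{definition}
A \textit{lifting} is a pair $(L,\lambda)$, where $L$ is a subfield of $\cK$ containing $G$ and $\lambda:L\to\cD^\dagger$ is a ring homomorphism such that $\lambda(f)$ reduces to $f$ for all $f\in L$, $\lambda$ is the identity on $G$, and $\lambda(L\cap\cO)\subseteq\Lambda^\dagger$. It is a \textit{$\theta$-lifting} if moreover $\theta L\subseteq L$ and $\lambda\theta=\theta\lambda$.
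\end{definition}

Liftings will be constructed as follows. Suppose that $\lambda$ is a homomorphism defined on a subring $A\supseteq G$ of $\cK$, that it has the first two of these properties, and that
\begin{equation}\label{unit}
\lambda(f)\in|f|\,(\Lambda^\dagger)^*\quad\text{for all } f\in A\setminus\{0\}.
\end{equation}
Then $\lambda$ extends to a lifting on $\Frac A$. If $\theta A\subseteq A$ and $\lambda\theta=\theta\lambda$ on $A$, the extension is a $\theta$-lifting.

The \textit{complexity} of $Q\in L[Y_0,Y_1,\dots]\setminus L$ is the triple $(r,\deg_{Y_r}Q,\deg Q)$, where the \textit{order} $r$ is the largest index such that $Y_r$ occurs in $Q$. Elements of $L$ have complexity $(-1,0,0)$. Complexities are well-ordered lexicographically.

\begin{lemma}\label{step}
Let $(L,\lambda)$ be a lifting with $L\ne\cK$. Let $\cP=L[Y_0]$; if $(L,\lambda)$ is a $\theta$-lifting, we also allow $\cP=L\{Y\}$. There exist $w\in\cK\setminus L$ and $\tilde w\in\cD^\dagger$ reducing to $w$ such that one of the following holds, where $Q\in\cP$ is called \emph{regular} if $Q(w)\ne0$ and $Q^\lambda(\tilde w)\in|Q(w)|\,(\Lambda^\dagger)^*$.
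\begin{enumerate}
\item[(i)] All nonzero elements of $\cP$ are regular.
\item[(ii)] There is $P\in\cP\setminus L$ with $P(w)=0$ and $P^\lambda(\tilde w)=0$, such that all nonzero elements of $\cP$ of smaller complexity are regular.
\end{enumerate}
\end{lemma}

\begin{proof}
Choose $y\in\cK\setminus L$ and let $T=\{\,|y-a|\mid a\in L\,\}\subseteq G$. For $Q\in\cP$ and a multi-index $\alpha$, put $Q_\alpha=\frac1{\alpha!}\partial^\alpha Q$. For $m\in T$ let
$$\|Q\|_m=\max_\alpha\,|Q_\alpha(y)|\,m^{|\alpha|}.$$
This is the largest value of a coefficient of $Q(y+mY)$. If $z\in\cO$, the substitution $Y_i\mapsto Y_i+\theta^iz$ is an automorphism of the $\cO$-algebra $\cO\{Y\}$. Therefore:
\begin{equation}\label{centre}
\text{$\|Q\|_m$ is unchanged if $y$ is replaced by any $y_1$ with $|y_1-y|\le m$.}
\end{equation}
Call $Q$ \textit{steady} if $Q\neq0$ and $|Q(y)|=\|Q\|_m$ for some $m\in T$. The equality then holds for all smaller $m\in T$, and $Q(y)\ne0$.

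Suppose that $w\in\cK$ satisfies $|w-y|<m$ for all $m\in T$. Then $w\notin L$, and $|w-a|=|y-a|$ for all $a\in L$. Moreover $|Q(w)-Q(y)|<\|Q\|_m$ for $Q\ne0$ and $m\in T$. So replacing $y$ by $w$ preserves $T$, the values $\|Q\|_m$, the set of steady polynomials, and the values $|Q(y)|$ for steady $Q$.

\smallskip
\textit{Choice of $w$.} If all nonzero elements of $\cP$ are steady, put $w=y$. Otherwise choose a nonzero $P\in\cP$ which is not steady, of least complexity. Then $P\notin L$. The polynomials $P_i=\partial P/\partial Y_i$ are not all zero, and they have smaller complexity than $P$. So there is $\mu\in T$ with $|P_i(y)|=\|P_i\|_\mu$ for all $i$. Put $p=\max_i|P_i(y)|\in G$.

Let $m\in T$ with $m\le\mu$. Each $P_\alpha$ with $\alpha\ne0$ is a rational multiple of a partial derivative of order $|\alpha|-1$ of some $P_i$, so $|P_\alpha(y)|\,m^{|\alpha|}\le pm$. Hence $\|P\|_m=\max(|P(y)|,pm)$. As $P$ is not steady,
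\begin{equation}\label{linear}
|P(y)|<pm=\|P\|_m\quad\text{for all $m\in T$ with $m\le\mu$.}
\end{equation}
If $P(y)=0$, put $w=y$. If not, apply Lemma~\ref{hensel} to $P(y+\mu Y)/(p\mu)\in\cO\{Y\}$, with $z=0$ and $c=|P(y)|/(p\mu)$. We obtain a zero $w$ of $P$ with $|w-y|\le|P(y)|/p$, and by \eqref{linear} this is smaller than every element of $T$. In all cases we now replace $y$ by $w$.

\smallskip
\textit{Choice of $\tilde w$.} For $a\in L$ put $m_a=|w-a|$ and $z_a=(w-a)/m_a\in\cO$. We claim that some $\tilde w\in\cD^\dagger$ reducing to $w$ satisfies
\begin{equation}\label{balls}
\tilde w\in\lambda(a)+m_a\Lambda^\dagger\quad\text{for all $a\in L$,}
\end{equation}
and also $P^\lambda(\tilde w)=0$ if $P$ has been defined. Write $\tilde w=|w|\,u$ and clear denominators. These requirements become at most $|\Lambda|$ first-order conditions on $u\in\Lambda^\dagger$. By saturation, it suffices to meet them with $a$ restricted to a finite set $L_0\subseteq L$. We may assume that $0\in L_0$ and, if $P$ is defined, that $m_b=\mu$ for some $b\in L_0$.

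Choose $a\in L_0$ with $m_a$ minimal. For $b\in L_0$ we have $|a-b|\le m_b$, so $\lambda(a)+m_a\Lambda^\dagger\subseteq\lambda(b)+m_b\Lambda^\dagger$. Thus for any $\tilde z\in\Lambda^\dagger$ reducing to $z_a$, the element $\tilde w=\lambda(a)+m_a\tilde z$ reduces to $w$ and satisfies \eqref{balls} on $L_0$. If $P$ is defined, then
$$P^\circ=P(a+m_aY)/(pm_a)$$
has coefficients in $L\cap\cO$, by \eqref{centre} and \eqref{linear}. It vanishes at $z_a$, and one of its partial derivatives there, namely some $P_i(w)/p$, is a unit. Lemma~\ref{hensel}, applied in $\Lambda^\dagger$ with $c=\pi$, allows us to choose $\tilde z$ with $(P^\circ)^\lambda(\tilde z)=0$. Then $P^\lambda(\tilde w)=0$, and the claim is proved.

\smallskip
It remains to show that a steady $Q$ is regular. Choose $a\in L$ with $|Q(w)|=\|Q\|_{m_a}$. Then $Q^\circ=Q(a+m_aY)/|Q(w)|$ has coefficients in $L\cap\cO$. By \eqref{balls}, $\tilde z=(\tilde w-\lambda(a))/m_a$ lies in $\Lambda^\dagger$, and it reduces to $z_a$. So $Q^\lambda(\tilde w)/|Q(w)|=(Q^\circ)^\lambda(\tilde z)$ lies in $\Lambda^\dagger$ and reduces to $Q^\circ(z_a)\in\cO^*$. It is therefore a unit.
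\end{proof}

\begin{proposition}\label{section}
Let $F\subseteq\Lambda$ be a field consisting of constants. There exists a $\theta$-lifting $(\cK,\lambda)$ which sends the reduction of each $c\in F$ to $c$.
\end{proposition}

\begin{proof}
In the situation of Lemma~\ref{step}, put $\cP'=\cP$ in case (i). In case (ii) put $\cP'=L[Y_0,\dots,Y_r]$, where $r$ is the order of $P$. We claim that each $Q\in\cP'$ either is regular, or satisfies $Q(w)=0$ and $Q^\lambda(\tilde w)=0$. This is clear in case (i). In case (ii), let $I$ be the leading coefficient of $P$ with respect to $Y_r$, and write $I^jQ=Q_1P+Q_2$ with $\deg_{Y_r}Q_2<\deg_{Y_r}P$. Then $I$ is regular and $Q_2$ is zero or regular, which gives the claim.

Hence $Q(w)\mapsto Q^\lambda(\tilde w)$, for $Q\in\cP'$, is a well-defined homomorphism satisfying \eqref{unit}. It yields a lifting $(L_1,\lambda_1)$ which properly extends $(L,\lambda)$. Taking $\cP=L[Y_0]$ and using Zorn's lemma, we conclude:
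\begin{equation}\label{plain}
\textit{every lifting extends to a lifting defined on $\cK$.}
\end{equation}

Next let $(L,\lambda)$ be a $\theta$-lifting with $L\ne\cK$, and take $\cP=L\{Y\}$. We show that $(L,\lambda)$ is properly contained in a $\theta$-lifting. In case (i), $(L_1,\lambda_1)$ is one. In case (ii), extend $\lambda_1$ to a lifting $(\cK,\nu)$ by \eqref{plain}. It suffices to prove that
\begin{equation}\label{jets}
\nu(\theta^jw)=\theta^j\tilde w\quad\text{for all } j\in\Nat,
\end{equation}
for then the restriction of $\nu$ to $L(w,\theta w,\dots)$ is a $\theta$-lifting.

Equation \eqref{jets} holds for $j\le r$ by construction. Let $j>r$ and assume it for smaller indices. Put $S=\partial P/\partial Y_r$, which is regular. The derivative of $\theta^{j-r}P$ with respect to $Y_j$ is $S$ in case (D), and $\theta^{j-r}S$ in case (E). It does not vanish at $w$, since in case (E) $\theta$ is injective on the field $\cK$. So $\theta^jw$ is a simple root of
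$$f(Z)=(\theta^{j-r}P)(w,\theta w,\dots,\theta^{j-1}w,Z)\in\cK[Z].$$
The element $\xi=\nu(\theta^jw)$ is a root of $f^\nu$. So is $\eta=\theta^j\tilde w$, by the inductive hypothesis and the equation $\theta^{j-r}(P^\lambda(\tilde w))=0$. Both reduce to $\theta^jw$. Thus $0=f^\nu(\xi)-f^\nu(\eta)=(\xi-\eta)h$, where $h\in\cD^\dagger$ reduces to $f'(\theta^jw)\ne0$. As $\cD^\dagger$ is a domain, $\xi=\eta$. This proves \eqref{jets}.

Finally, let $A\subseteq\cD$ be the $F$-span of $G$, a ring of constants. A nonempty sum $\sum c_im_i$, with $c_i\in F^*$ and distinct $m_i\in G$, lies in $(\max m_i)\Lambda^*$. So reduction is injective on $A$, and its inverse satisfies \eqref{unit} and commutes with $\theta$. This gives a $\theta$-lifting with the required effect on $F$. A maximal $\theta$-lifting extending it is defined on all of $\cK$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{lift}]
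An \textit{obstruction} in a frame $\Lambda$ consists of a homomorphism $\rho$ from $R$ to the constants of $\Lambda$, and elements $z_i\in\Lambda$ and $m_i\in M$ for $1\le i\le n$, subject to two conditions. First, $(z_i/m_i)_i$ reduces to a solution of $\Sigma$ in $\cK$. Second, there are no $\tilde z_i\in z_i+\pi\Lambda$ such that $(\tilde z_i/m_i)_i$ is a solution in $\cD$. Fix a finite presentation of $R$ over $\Rat$. After clearing denominators, being an obstruction is a first-order property of the $z_i$, the $m_i$ and the images of the generators of $R$.

Suppose that the Theorem fails. By Lemma~\ref{standard}, for each $g\ne0$ there is a frame containing an obstruction with $\rho(g)$ a unit. Taking products, we get the same for each finite set of nonzero elements $g$. By \ref{facts}(a), some frame $\Lambda$ contains an obstruction such that $\rho(g)$ is a unit for all $g\neq0$.

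Then $\rho(R)$ lies in a field $F\subseteq\Lambda$ consisting of constants. Let $\lambda$ be given by Proposition~\ref{section}, and let $\tilde z_i\in\Lambda^\dagger$ be the image under $\lambda$ of the reduction of $z_i$. Then $\tilde z_i\in z_i+\pi\Lambda^\dagger$, and $(\tilde z_i/m_i)_i$ is a solution of $\Sigma$ in $\cD^\dagger$. So our data do not form an obstruction in $\Lambda^\dagger$. This is impossible, because $\Lambda^\dagger$ is an elementary extension of $\Lambda$.
\end{proof}

\section{Local finiteness in families}

In this section $R$ is an affine $\Rat$-algebra and $B=R[x_1,\dots,x_n]$ is a finitely generated $R$-algebra. In case (D) we are given a finite set $\Delta=\{D_1,\dots,D_r\}$ of $R$-derivations of $B$. In case (E) we are given $\Delta=\{\phi\}$, where $\phi$ is an $R$-algebra endomorphism of $B$. A \textit{point} of $R$ is a homomorphism $s:R\to k$ to a field. It determines $B_s=k\otimes_RB$ and a set $\Delta_s$ of operators on $B_s$.

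\begin{definition}
An endomorphism of a reduced affine $k$-algebra $A$ is \textit{of connected type} if, after extension to an algebraic closure $\bar k$, it is induced by an element of a connected linear algebraic group acting on $\Spec(\bar k\otimes_kA)$.

A point $s$ of $R$ is \textit{admissible} if $B_s$ is reduced and, in case (D), $\Delta_s$ is locally finite, or, in case (E), $\phi_s$ is of connected type.
\end{definition}

\begin{theorem}\label{main}
There exists $N$ such that $\dim\hull{\Delta_s}{x}\le N$ for all admissible points $s$ of $R$.
\end{theorem}

To apply Theorem~\ref{lift} we need a single operator. As in differential algebraic control theory \cite{Fli}, we combine the derivations using indeterminate coefficients. In case (D), let $U=(U_{j,e})$ be a family of variables, where $1\le j\le r$ and $e\in\Nat$, and define a derivation of $B[U]$ by
$$\Theta=\sum_jU_{j,0}D_j+\sum_{j,e}U_{j,e+1}\frac{\partial}{\partial U_{j,e}} .$$
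In case (E), let $U$ be empty and $\Theta=\phi$. We keep the letter $\Theta$ after base change. A homomorphism $\psi$ to a $\theta$-ring is \textit{equivariant} if $\psi\Theta=\theta\psi$.

\begin{lemma}\label{orbits}
Let $s:R\to k$ be admissible, with $k$ algebraically closed. There exist finitely many linearly surjective $\theta$-fields $\Omega_a$, whose constants contain $k$, and equivariant $k$-homomorphisms $\psi_a:B_s[U]\to\Omega_a((\epsilon))$ with $\psi_a(U)\subseteq\Omega_a$, having the following property. For each $m\in\Nat$ there is a finite-dimensional subspace $E_m\subseteq B_s$ such that
$$\bigcap_a\psi_a^{-1}\big(\epsilon^{-m}\Omega_a[[\epsilon]]\big)\subseteq E_m\otimes_kk[U].$$
\end{lemma}

\begin{proof}
Let $X$ be the normalization of $\Spec B_s$, which may be disconnected. As $B_s$ is reduced, it embeds in the coordinate ring of $X$. Choose a normal projective completion $\bar X$ of $X$, and let $Z_a$ run through the prime divisors contained in $\bar X\setminus X$. The completed local ring of $Z_a$ is $k$-isomorphic to $\kappa_a[[\epsilon]]$, where $\kappa_a$ is the function field of $Z_a$. So we obtain $k$-homomorphisms $\iota_a:B_s\to\kappa_a((\epsilon))$. The space
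$$E_m=\bigcap_a\iota_a^{-1}\big(\epsilon^{-m}\kappa_a[[\epsilon]]\big)$$
embeds in $H^0\big(\bar X,\cO_{\bar X}(m\sum Z_a)\big)$ and is therefore finite-dimensional.

Fix $a$ and omit it from the notation. Extend $\iota$ to $B_s[U]\to\kappa[U]((\epsilon))$ by fixing $U$. We construct a domain $C$ with a $\kappa$-linear derivation or automorphism $\theta$, a homomorphism $\ev:C\to\kappa[U]$, and an equivariant $k$-homomorphism $\psi:B_s[U]\to C((\epsilon))$, such that $\psi(U)\subseteq C$ and $\ev\circ\psi=\iota$, where $\ev$ acts on coefficients. The last equality shows that the pole order of $\iota(f)$ is at most that of $\psi(f)$. So the Lemma follows on embedding $\Frac C$ in a linearly surjective $\theta$-field, by \ref{facts}(c).

In case (D), let $C=\kappa[U][[\sigma]]$ and $\theta=d/d\sigma$, and let $\ev$ be evaluation at $\sigma=0$. Put
$$\psi(f)=\sum_{j\ge0}\frac{\sigma^j}{j!}\,\iota(\Theta^jf).$$
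Given $f$, local finiteness provides a finite-dimensional $E\subseteq B_s$ such that all $\Theta^jf$ lie in $E\otimes_kk[U]$. Hence the pole orders of the $\iota(\Theta^jf)$ are bounded, and $\psi(f)\in C((\epsilon))$. The Leibniz rule shows that $\psi$ is a homomorphism, and the other properties are immediate.

In case (E), we have $\phi_s(f)(p)=f(h_0p)$ for an element $h_0$ of a connected linear algebraic group $H$ acting on $\Spec B_s$. The ring $C=k[H]\otimes_k\kappa$ is a domain, because $H$ is irreducible and $k$ is algebraically closed. Let $(\theta c)(h)=c(h_0h)$, and let $\ev$ be evaluation at $1\in H$. Take for $\psi$ the comorphism $B_s\to k[H]\otimes_kB_s$ of the action, followed by $1\otimes\iota$.
\end{proof}

\begin{lemma}\label{descent}
Suppose that $R$ is a domain, and put $K=\Frac R$ and $B_K=K\otimes_RB$. If the elements $\Theta^jx_i$ span a finite-dimensional $K(U)$-subspace $\cM$ of $K(U)\otimes_KB_K$, then $\Delta$ is locally finite on $B_K$.
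\end{lemma}

\begin{proof}
There is nothing to prove in case (E). In case (D), $\cM$ is $\Theta$-stable. Let $(b_\beta)$ be a $K$-basis of $B_K$. For a suitable finite set $J$ of indices, $\cM$ has a basis
$$v_\gamma=b_\gamma+\sum_{\beta\notin J}c_{\gamma\beta}b_\beta\qquad(\gamma\in J),$$
where $c_{\gamma\beta}\in K(U)$. Put $K_e=K(U_{j,i}\mid i\le e)$, so that $K_{-1}=K$. Let $e\ge-1$ be minimal such that all $c_{\gamma\beta}$ lie in $K_e$, and suppose that $e\ge0$. We have
$$\Theta v_\gamma=\sum_{\beta\notin J}\Theta(c_{\gamma\beta})\,b_\beta+\sum_jU_{j,0}D_jv_\gamma ,$$
and the second sum has its coordinates in $K_e$. The coordinates of $\Theta v_\gamma$ indexed by $J$ therefore lie in $K_e$. Since $\Theta v_\gamma\in\cM$, all its coordinates lie in $K_e$. Thus $\Theta(c_{\gamma\beta})\in K_e$. On the other hand,
$$\Theta(c_{\gamma\beta})\in K_e+\sum_jU_{j,e+1}\frac{\partial c_{\gamma\beta}}{\partial U_{j,e}} .$$
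So these partial derivatives vanish, and all $c_{\gamma\beta}$ lie in $K_{e-1}$, a contradiction.

Hence $\cM=K(U)\otimes_KE$ for a finite-dimensional $E\subseteq B_K$ containing the $x_i$. For $f\in E$ we have $\sum_jU_{j,0}D_jf\in\cM$, so each $D_jf$ lies in $E$.
\end{proof}

\begin{proposition}\label{generic}
Suppose that $R$ is a domain with field of fractions $K$. There exists $g\in R\setminus\{0\}$ such that, if $s(g)\ne0$ for at least one admissible point $s$, then $\Delta$ is locally finite on $B_K$.
\end{proposition}

\begin{proof}
Write $B=R[X_1,\dots,X_n]/(p_1,\dots,p_l)$. Choose polynomials over $R$ with $D_jx_i=f_{ij}(x)$, respectively $\phi(x_i)=f_i(x)$. Let $\Sigma$ consist of the equations $p_1(y)=\dots=p_l(y)=0$ together with
$$\theta y_i=\sum_ju_jf_{ij}(y)\ \text{ in case (D)},\qquad \theta y_i=f_i(y)\ \text{ in case (E)}.$$
The unknowns are the $y_i$ and, in case (D), also $u_1,\dots,u_r$. Solutions of $\Sigma$ correspond to equivariant $R$-homomorphisms defined on $B[U]$, via $x_i\mapsto y_i$ and $U_{j,e}\mapsto\theta^eu_j$. Let $g$ be given by Theorem~\ref{lift}. Replacing $g$ by a nonzero multiple, we may assume that $R_g$ is smooth over $\Rat$ and, by generic freeness, that $B_g$ is a free $R_g$-module.

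Let $s:R\to k$ be admissible with $s(g)\ne0$. We may assume $k$ algebraically closed. Take the $\psi_a$ of Lemma~\ref{orbits}, choose $m$ such that $\psi_a(x_i)\in\epsilon^{-m}\Omega_a[[\epsilon]]$ for all $a$ and $i$, and put $d=\dim E_m$. By Lemma~\ref{descent}, it suffices to show for each $i$ that
\begin{equation}\label{dep}
x_i,\ \Theta x_i,\ \dots,\ \Theta^dx_i
\end{equation}
are linearly dependent over $K(U)$. Indeed, a dependence relation expresses some $\Theta^jx_i$ in terms of its predecessors, whose span is then $\Theta$-stable.

Suppose that they are independent, and expand them in an $R_g$-basis of $B_g$. Some minor of size $d+1$ is a nonzero element of $R_g[U]$; let $c\in R_g$ be one of its nonzero coefficients. The point $s$ defines a closed point of the smooth $k$-scheme $\Spec(k\otimes_\Rat R_g)$, with completed local ring $k[[t_1,\dots,t_q]]$. This ring is flat over the domain $R_g$, so the image of $c$ in it is nonzero. Restricting to a general line through the origin, we obtain a homomorphism $\rho:R_g\to V=k[[\pi]]$ which reduces to $s$ and satisfies $\rho(c)\ne0$.

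Put $B_V=V\otimes_RB$. This is a free $V$-module with $B_V/\pi B_V=B_s$. The elements \eqref{dep} of $B_V[U]$ are linearly independent over $V[U]$, since $\rho(c)\neq0$.

Let $\Lambda_a=\Omega_a[[\epsilon,\pi]]$. By Theorem~\ref{lift}, $\psi_a$ is the reduction of an equivariant $V$-homomorphism $\Psi_a:B_V[U]\to\Lambda_a[1/\epsilon]$ with $\Psi_a(x_j)\in\epsilon^{-m}\Lambda_a$ for all $j$ and $\Psi_a(U)\subseteq\Lambda_a$. Consider
$$W=\bigcap_a\Psi_a^{-1}(\epsilon^{-m}\Lambda_a).$$
It is a $\Theta$-stable $V[U]$-submodule of $B_V[U]$, and so it contains the elements \eqref{dep}. If $\pi f\in W$ then $f\in W$, because the prime element $\epsilon$ of $\Lambda_a$ does not divide $\pi$. By Lemma~\ref{orbits}, the image of $W$ in $B_s[U]$ lies in $E_m\otimes_kk[U]$.

Localize $V[U]$ at the prime ideal $(\pi)$. This gives a discrete valuation ring $V'$ with residue field $k(U)$. The module $W'=V'\otimes_{V[U]}W$ is saturated in the free $V'$-module $V'\otimes_VB_V$, and its image modulo $\pi$ has dimension at most $d$. The elements \eqref{dep} lie in a free direct summand of finite rank. The saturation of their span is therefore a direct summand of rank $d+1$, and it is contained in $W'$. Its image modulo $\pi$ has dimension $d+1$, a contradiction.
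\end{proof}

\begin{proof}[Proof of Theorem~\ref{main}]
By noetherian induction, assume that the Theorem holds after base change to $R/I$ for every nonzero ideal $I$. Each point factors through the quotient of $R$ by one of its finitely many minimal primes, so we may assume that $R$ is a domain. Let $g$ be as in Proposition~\ref{generic}. If $s(g)=0$ for all admissible $s$, we conclude by induction.

Otherwise $\Delta$ is locally finite on $B_K$. Choose finitely many elements $v_1,\dots,v_q$ of $B$, including the $x_i$, whose $K$-span is $\Delta$-stable. There exists $h\in R\setminus\{0\}$ such that $h\,\delta(v_j)\in\sum_iRv_i$ for all $\delta\in\Delta$ and all $j$. Then $\dim\hull{\Delta_s}{x}\le q$ whenever $s(h)\ne0$. The remaining points are points of $R/hR$.
\end{proof}

\section{Degree bounds and closed sets}

From now on, $B=k[x_1,\dots,x_n]$ is a reduced affine algebra over a field $k$ of characteristic zero.

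\begin{theorem}\label{fixed}
For each $d\ge1$ there exists $N$ with the following property. Let $\Delta$ be either
\begin{enumerate}
\item[(a)] a locally finite set of derivations of $B$ of degree at most $d$, or
\item[(b)] a single automorphism of $B$, of connected type and of degree at most $d$.
\end{enumerate}
Then $\hull{\Delta}{x}$ has dimension at most $N$, and its elements have degree at most $N$. If $B$ is the polynomial ring in $x_1,\dots,x_n$, then $N$ can be chosen to depend only on $n$ and $d$.
\end{theorem}

\begin{proof}
If $\dim\hull{\Delta}{x}\le N$, then this space is spanned by the elements $\delta_1\cdots\delta_j(x_i)$ with $\delta_1,\dots,\delta_j\in\Delta$ and $j<N$. These have degree at most $d^N$. So it suffices to bound the dimension.

Let $\partial_1,\dots,\partial_r$ be a basis of the space of derivations of degree at most $d$. Choose an affine $\Rat$-subalgebra $R_0\subseteq k$ and an $R_0$-algebra $B_0=R_0[x_1,\dots,x_n]$ such that $B=k\otimes_{R_0}B_0$, the $\partial_l$ are defined on $B_0$, and $B_0$ is free over $R_0$. For the polynomial ring we can take $R_0=\Rat$ and the monomial basis of derivations, independently of $k$.

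For (a), apply Theorem~\ref{main} to the polynomial ring $R=R_0[T_{jl}\mid1\le j,l\le r]$ and the derivations $D_j=\sum_lT_{jl}\partial_l$ of $R\otimes_{R_0}B_0$. For a suitable point $s:R\to k$ extending the inclusion of $R_0$, the specializations of the $D_j$ have the same linear span as $\Delta$.

For (b), consider the substitution $x_i\mapsto\sum_{|\alpha|\le d}T_{i\alpha}x^\alpha$. Apply it to the defining relations of $B_0$ and expand the results in an $R_0$-basis of $B_0$. Let $R$ be the quotient of $R_0[T_{i\alpha}]$ by the resulting coefficients. We obtain an endomorphism of $R\otimes_{R_0}B_0$ which specializes to every endomorphism of $B$ of degree at most $d$. Theorem~\ref{main} applies to it.
\end{proof}

\begin{corollary}\label{criterion}
Let $d$ and $N$ be as in Theorem~\ref{fixed}. Let $D$ be a derivation and $\phi$ an automorphism of $B$, both of degree at most $d$.
\begin{enumerate}
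\item[(a)] $D$ is locally finite if and only if $x_i,Dx_i,\dots,D^Nx_i$ are linearly dependent over $k$ for each $i$.
\item[(b)] $D$ is locally nilpotent if and only if $D^Nx_i=0$ for each $i$.
\item[(c)] $\phi$ is unipotent if and only if $(\phi-1)^Nx_i=0$ for each $i$.
\end{enumerate}
\end{corollary}

\begin{proof}
Each of the three properties can be checked on algebra generators, so the conditions are sufficient. A unipotent automorphism is the exponential of a locally nilpotent derivation \cite[\S2.1]{vdE}, and hence is of connected type. Necessity now follows from Theorem~\ref{fixed}, since a nilpotent operator on a space of dimension at most $N$ has zero $N$th power.
\end{proof}

Assume for the rest of the paper that $k$ is algebraically closed, and let $X=\Spec B$. As in \cite{FK}, $\Der_k(B)$ is an ind-variety filtered by degree, and $\Aut(X)$ is an ind-variety filtered by the degrees of an automorphism and of its inverse. A subset is closed if it meets each term of the filtration in a closed set.

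\begin{corollary}\label{closed}
For every affine variety $X=\Spec B$, the following hold.
\begin{enumerate}
\item[(a)] For each $r\ge1$, the locally finite $r$-tuples form a closed subset of $\Der_k(B)^r$.
\item[(b)] The locally nilpotent derivations form a closed subset of $\Der_k(B)$, and the unipotent automorphisms form a closed subset of $\Aut(X)$.
\item[(c)] The exponential map is an isomorphism of ind-varieties between the two sets in {\rm(b)}.
\end{enumerate}
\end{corollary}

\begin{proof}
Fix $d$ and let $N$ be as in Theorem~\ref{fixed}. For a tuple $\Delta$ of derivations of degree at most $d$, let $F_l$ be the span of the $\delta_1\cdots\delta_j(x_i)$ with $\delta_1,\dots,\delta_j\in\Delta$ and $j\le l$. The chain $0\subseteq F_0\subseteq F_1\subseteq\cdots$ increases strictly until it stabilizes. So $\Delta$ is locally finite if and only if $\dim F_N\le N$, which is a closed condition. This proves (a), and (b) follows from Corollary~\ref{criterion}.

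The maps $\exp$ and $\log$ are mutually inverse bijections between the sets in (b). In degree at most $d$, the series for $\exp(\pm D)(x_i)$ and $(\log\phi)(x_i)$ have at most $N$ terms, again by Corollary~\ref{criterion}. Thus both maps are morphisms.
\end{proof}

We end with a quantitative answer to Popov's problem. Example~\ref{ex} shows that the bound on the Lie algebra fails for arbitrary derivations.

\begin{corollary}
Suppose that $X$ is irreducible, and let $d$ and $N$ be as in Theorem~\ref{fixed}. Let $\Delta$ be a set of locally nilpotent derivations of degree at most $d$. Let $\mathfrak h$ be the Lie algebra generated by $\Delta$, and let $H$ be the group generated by the $\exp(tD)$, for $t\in k$ and $D\in\Delta$. The following are equivalent:
\begin{enumerate}
\item[(a)] $H$ is an algebraic subgroup of $\Aut(X)$;
\item[(b)] $\dim\hull{\Delta}{x}\le N$;
\item[(c)] $\dim\mathfrak h\le N^2$;
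\item[(d)] $\dim\mathfrak h<\infty$.
\end{enumerate}
When they hold, every element of $H$ has degree at most $N$.
\end{corollary}

\begin{proof}
An algebraic group acts locally finitely on $B$, so (a) implies (b) by Theorem~\ref{fixed}. The Lie algebra $\mathfrak h$ acts faithfully on $\hull{\Delta}{x}$, so (b) implies (c), which implies (d). Kraft and Zaidenberg \cite{KZ} proved that a subgroup of $\Aut(X)$ generated by connected algebraic subgroups is algebraic if their Lie algebras generate a finite-dimensional Lie algebra. So (d) implies (a). The last assertion holds because $H$ preserves $\hull{\Delta}{x}$, whose elements have degree at most $N$.
\end{proof}

\end{document}
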